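\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,enumerate,hyperref}

\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\newcommand{\Db}{\mathsf{D}^{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Question}{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
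\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{section}

\title[On a question about Veronese subrings]{On a question of Kimura, Mifune, Otake, and Takahashi about Veronese subrings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quasi-dominant local ring, Veronese subring, thick subcategory, Gorenstein projective module, Koszul algebra}
\subjclass[2020]{13D09 (primary); 13A02, 13H10, 16S37, 18G80 (secondary)}

\begin{document}

\begin{abstract}
We prove that every Veronese subring of a polynomial ring over a field is
Gorenstein or quasi-dominant, which settles a question of Kimura, Mifune, Otake,
and Takahashi. In the non-Gorenstein case it follows that all Gorenstein
projective modules are projective. The dichotomy extends to all Veronese subrings
of Gorenstein Koszul algebras, and to high Veronese subrings of any standard
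graded Gorenstein algebra. For high Veronese subrings of Cohen--Macaulay algebras
we show that both outcomes occur, depending on the canonical sheaf of the
associated projective scheme.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a commutative noetherian local ring with a dualizing complex
$D$. It is \emph{quasi-dominant} if $k$ can be built from $R$, $D$, and any one
complex of infinite projective dimension; see \ref{qd}. This weakening of
dominance is due to Takahashi \cite{Takahashi:2023} for Cohen--Macaulay rings,
and to Kimura, Mifune, Otake, and Takahashi \cite{KMOT} in general. Among
non-Gorenstein rings, it is known for dominant rings, for almost Gorenstein
rings with infinite residue field, and for rings of finite Cohen--Macaulay type;
see \cite[Section 2]{KMOT}.

Quasi-dominance controls modules that are not finitely generated. Iyengar and
Krause \cite{IK} described the compact objects in the homotopy category of
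totally acyclic complexes. Their description implies that a non-Gorenstein
isolated singularity is quasi-dominant exactly when all its Gorenstein
projective modules are projective; see \ref{GP}. It is not enough to check
finitely generated modules here \cite[Theorem 1.4]{KMOT}.

Veronese subrings are a basic source of isolated singularities. Let $R$ be the
$n$-th Veronese subring of $k[x_1,\dots,x_d]$, localized at its graded maximal
ideal. It is Gorenstein when $n$ divides $d$, and it has minimal multiplicity
when $d\leq 2$. In \cite[Example 2.5]{KMOT}, quasi-dominance is proved for $n=2$
with $d$ odd, and for $(n,d)=(3,4)$. The remaining cases are left open in
\cite[Question 2.6]{KMOT}:

\begin{Question}
For which $n$ and $d$ is $R$ either Gorenstein or quasi-dominant?
\end{Question}

In those examples one writes down finite exact sequences that produce all the
Veronese modules from $R$ and its canonical module $\omega$. We work instead with
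an infinite resolution of $k$ whose terms are alternately sums of copies of $R$
and of $\omega$. Its internal degrees grow only half as fast as its homological
degrees, and this forces $k$ to split off a finite truncation. The answer is that
the dichotomy holds for all $n$ and $d$, and for many more rings.

\begin{theorem}\label{T1}
(See \ref{gor}) Let $B$ be a standard graded Gorenstein algebra over a field,
with $a$-invariant $a$, and let $R$ be the localization of $B^{(n)}$ at its graded
maximal ideal. Assume that $B$ is Koszul or that $n\geq 2\reg B-1$. If $n$ divides
$a$, then $R$ is Gorenstein. Otherwise $R$ is quasi-dominant.
\end{theorem}

In particular, over a non-Gorenstein Veronese subring of a polynomial ring, every
Gorenstein projective module is projective; see Corollary \ref{poly}. The
assumption on $n$ cannot simply be dropped when $B$ is not Koszul; see
Remark \ref{hyp}. When $B$ is only Cohen--Macaulay, the outcome depends on the
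geometry of $\Proj B$.

\begin{theorem}\label{T2}
(See \ref{positive} and \ref{negative}) Let $B$ be a standard graded
Cohen--Macaulay algebra over a field such that $X=\Proj B$ is Gorenstein of
positive dimension. Let $R$ be the localization of $B^{(n)}$ at its graded maximal
ideal. The following hold for all $n\gg0$.
\begin{enumerate}[\rm(1)]
\item If $\omega_X$ or $\omega_X^{-1}$ is very ample, then $R$ is quasi-dominant.
\item If $\dim X\geq2$ and $\h^0(X,\omega_X)=0=\h^0(X,\omega_X^{-1})$, then $R$ is
not quasi-dominant.
\end{enumerate}
\end{theorem}

Our regularity estimates are modeled on those used to prove that Veronese
subrings are Koszul and that Veronese modules have linear resolutions
\cite{ABH,Backelin,ERT}. Theorem \ref{T2}(1) uses the first two terms of
Beilinson's resolution of the diagonal \cite{Beilinson}. Theorem \ref{T2}(2)
combines Koszul duality \cite{BGS} with Ringel's process of simplification
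\cite{Ringel}.

\section{Notation, terminology, and preliminaries}

In what follows $k$ is an arbitrary field. A \emph{standard graded} algebra is a
commutative graded $k$-algebra $A$ with $A_0=k$ that is generated by finitely many
elements of degree one. We put $\m=A_{>0}$. Twists are given by $M(j)_i=M_{i+j}$,
and maps in exact sequences of graded modules have degree zero.

\begin{chunk}\label{qd}
\textbf{Quasi-dominant local ring.}
For a noetherian ring $R$, we write $\Db(R)$ for the bounded derived category of
finitely generated modules and $\Sigma$ for its shift. We write $\thick(Y)$ for
the smallest triangulated subcategory of $\Db(R)$ that contains $Y$ and is closed
under direct summands.

A local ring $R$ with residue field $k$ and dualizing complex $D$ is
\emph{quasi-dominant} if $k\in\thick(R\oplus D\oplus Y)$ for every $Y\in\Db(R)$ of
infinite projective dimension \cite[Definition 2.2]{KMOT}. The condition
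\[
k\in\thick(R\oplus D)
\]
is clearly sufficient. If $R$ is not Gorenstein, it is also necessary, as one sees
by taking $Y=D$.
\end{chunk}

\begin{chunk}\label{GP}
\textbf{Gorenstein projective modules.}
These are the cokernels of the differentials in totally acyclic complexes of
projective modules. Let $R$ be as in \ref{qd}. By \cite[Theorem 5.3]{IK}, the
homotopy category of such complexes is compactly generated, and up to direct
summands its compact objects form the opposite category of
$\Db(R)/\thick(R\oplus D)$. Hence all Gorenstein projective $R$-modules are
projective if and only if $\thick(R\oplus D)=\Db(R)$; see also \cite{KMOT}.

If $R$ has an isolated singularity, then $\thick(R\oplus k)=\Db(R)$ by
\cite{Schoutens}. In that case the condition above amounts to
$k\in\thick(R\oplus D)$.
\end{chunk}

\begin{chunk}\label{reg}
\textbf{Regularity.}
For a standard graded algebra $Q$ and a finitely generated graded $Q$-module $M$,
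set
\[
\reg_QM=\sup\{j-i\mid \Tor^Q_i(k,M)_j\neq0\}.
\]
The module $M$ is generated in degrees at most $\reg_QM$. An exact sequence
$0\to M'\to M\to M''\to0$ gives
\[
\reg_QM'\leq\max\{\reg_QM,\ \reg_QM''+1\}.
\]
The algebra $Q$ is \emph{Koszul} if $\reg_Qk=0$. A polynomial ring $P$ is Koszul,
$\reg_PM$ is finite, and by \cite{EG}
\[
\reg_PM=\sup\{p+j\mid \h^p_\m(M)_j\neq0\}.
\]
For a standard graded algebra $B$ we put $\reg B=\reg_PB$, where $P$ is the
symmetric algebra on $B_1$.
\end{chunk}

\begin{chunk}\label{veronese}
\textbf{Veronese subrings and modules.}
Let $B$ be a standard graded algebra and $n\geq1$. For a graded $B$-module $M$,
put $M^{(n)}=\bigoplus_{j\in\Z}M_{nj}$. This is an exact functor to graded modules
over the standard graded algebra $A=B^{(n)}$, and
\[
\h^p_\m(M^{(n)})_j\cong\h^p_\m(M)_{nj}.
\]
If $B$ is Cohen--Macaulay with graded canonical module $\omega_B$, then $A$ is
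Cohen--Macaulay with $\omega_A=(\omega_B)^{(n)}$. See \cite[Chapter 3]{GW}. The
\emph{Veronese modules} are
\[
V_r=B(r)^{(n)}\qquad\text{for }0\leq r<n.
\]
If $\Proj B$ is regular, then $A_\m$ has an isolated singularity.
\end{chunk}

\begin{chunk}\label{koszul}
\textbf{Koszul duality.}
Let $A$ be a Koszul algebra and $E=\Ext_A(k,k)$, graded by cohomological degree.
Then $E$ is generated by $E^1=A_1^*$. Choose dual bases $(x_s)$ of $A_1$ and
$(\xi_s)$ of $E^1$.

Suppose that $M$ has a \emph{linear} minimal free resolution $F$, meaning that
each $F_t$ is finitely generated in degree $t$. Put $Z=\Ext_A(M,k)$, a graded left
$E$-module. Up to signs, $\Hom_A(F,A)$ is the complex $A\otimes_kZ$ with
differential $\sum_sx_s\otimes\xi_s$. One gets the same complex by applying
$\Hom_E(-,Z)$ to the Koszul resolution of $k$ over $E$, whose $i$-th term is
$E\otimes_kA_i^*$. Therefore
\begin{equation}\label{kd}
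\bigoplus_{j\in\Z}\Ext^i_E(k,Z(j))\cong\bigoplus_{t\geq0}\Ext^t_A(M,A)_{i-t},
\end{equation}
where the left side is computed in the category of graded $E$-modules. See
\cite[Section 2]{BGS} and \cite[Chapter 2]{PP}.
\end{chunk}

\begin{chunk}\label{ringel}
\textbf{Simplification.}
Let $(Z_j)$ be a family of objects in an abelian category such that
$\Hom(Z_i,Z_j)=0$ for $i\neq j$ and each $\Hom(Z_j,Z_j)$ is a division ring.
Consider the objects that have a finite filtration with factors among the $Z_j$.
By \cite[1.2]{Ringel}, they form a full subcategory that is closed under kernels,
cokernels, and extensions.
\end{chunk}

\section{Generation by Veronese modules}

In this section we prove Theorem \ref{T1}. It will follow from
Theorem \ref{generation}, which concerns an arbitrary Veronese module and needs no
Gorenstein hypothesis. We begin with a splitting criterion.

\begin{lemma}\label{split}
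Let $A$ be a standard graded algebra, and let
\[
0\longrightarrow N\longrightarrow F_{l-1}\longrightarrow\cdots\longrightarrow
F_0\longrightarrow k\longrightarrow0
\]
be an exact sequence of finitely generated graded $A$-modules with $l\geq1$. If
$\h^p_\m(N)_j=0$ whenever $p+j\geq l$, then
$k\in\thick(F_0\oplus\cdots\oplus F_{l-1})$.
\end{lemma}
\begin{proof}
Let $F$ be the complex $F_{l-1}\to\cdots\to F_0$. There is an exact triangle
\[
\Sigma^{l-1}N\longrightarrow F\longrightarrow k\longrightarrow\Sigma^lN
\]
whose last map lies in $\Ext^l_A(k,N)_0$. Since $k$ is $\m$-torsion, there is a
spectral sequence of graded modules
\[
\Ext^q_A(k,\h^p_\m(N))\Longrightarrow\Ext^{p+q}_A(k,N).
\]
The $q$-th term of the minimal free resolution of $k$ is generated in degrees at
least $q$. If $p+q=l$, then $\h^p_\m(N)$ vanishes in all these degrees, so
$\Ext^q_A(k,\h^p_\m(N))_0=0$. Thus $\Ext^l_A(k,N)_0=0$, and $k$ is a direct summand
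of $F$ in $\Db(A)$.
\end{proof}

Let $B$ be a standard graded algebra, and let $M$ be a finitely generated graded
$B$-module that is generated in degrees at most $u$. Then $M_{\geq u}$ is generated
by $M_u$. We define $\Omega_uM$ by the exact sequence
\begin{equation}\label{omega}
0\longrightarrow\Omega_uM\longrightarrow B(-u)\otimes_kM_u\longrightarrow
M_{\geq u}\longrightarrow0.
\end{equation}
The module $\Omega_uM$ lives in degrees greater than $u$.

\begin{lemma}\label{syz}
Let $Q\to B$ be a surjection of standard graded algebras with $Q$ Koszul, and put
$c=\max\{\reg_QB,1\}$. With $M$ and $u$ as above, the following hold.
\begin{enumerate}[\rm(1)]
\item $\reg_Q\Omega_uM\leq\max\{u+c,\ \reg_QM+1\}$.
\item If $\reg_QM\leq u$, then $\Omega_uM$ is generated in degree $u+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The module $M/M_{\geq u}$ has a finite filtration with factors $k(-j)$, where
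$j\leq u-1$. Since $Q$ is Koszul, its regularity is at most $u-1$. By \ref{reg},
\[
\reg_QM_{\geq u}\leq\max\{\reg_QM,\ u\}.
\]
Applying \ref{reg} to \eqref{omega} now gives (1).

In (2) we have $\reg_QM_{\geq u}\leq u$. Hence the kernel of
$Q(-u)\otimes_kM_u\to M_{\geq u}$ is generated in degree $u+1$. This kernel maps
onto $\Omega_uM$.
\end{proof}

\begin{theorem}\label{generation}
Let $B$ be a standard graded algebra, $A=B^{(n)}$, and $0<r<n$. Assume that there
is a surjection $Q\to B$ from a Koszul algebra with
\[
\reg_QB\leq\max\{r,\ n-r\}.
\]
Then $k\in\thick(A\oplus V_r)$.
\end{theorem}
\begin{proof}
Put $c=\max\{\reg_QB,1\}$, so that $c\leq\max\{r,n-r\}$. For $t\geq0$, set
\[
u_{2t}=tn\qquad\text{and}\qquad u_{2t+1}=tn+n-r.
\]
The differences $u_i-u_{i-1}$ are alternately $n-r$ and $r$. We define
\[
M_0=k\qquad\text{and}\qquad M_{i+1}=\Omega_{u_i}M_i.
\]
For this to make sense, $M_i$ must be generated in degrees at most $u_i$. We check
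this by induction on $i$, the case $i=0$ being clear.

As long as the modules are defined, Lemma \ref{syz}(1) gives inductively
\begin{equation}\label{bound}
\reg_QM_i\leq u_{i-1}+c\qquad\text{for }i\geq1.
\end{equation}
Call $i$ \emph{good} if $\reg_QM_i\leq u_i$. Then $0$ is good, and by
\eqref{bound} so is each $i\geq1$ with $u_i-u_{i-1}\geq c$. Thus for every
$i\geq1$, one of $i-1$ and $i$ is good. If $i$ is good, then $M_i$ is generated in
degrees at most $u_i$ by \ref{reg}. If $i-1$ is good, then $M_i$ is generated in
degree $u_{i-1}+1\leq u_i$ by Lemma \ref{syz}(2). So all the $M_i$ are defined.

For $i\geq1$ the module $M_i$ lives in degrees greater than $u_{i-1}$, and no
multiple of $n$ lies strictly between $u_{i-1}$ and $u_i$. Therefore
$M_i^{(n)}=((M_i)_{\geq u_i})^{(n)}$, which also holds for $i=0$. Applying
$(-)^{(n)}$ to \eqref{omega} yields exact sequences
\[
0\longrightarrow M_{i+1}^{(n)}\longrightarrow F_i\longrightarrow
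M_i^{(n)}\longrightarrow0.
\]
Here $F_{2t}$ is a finite direct sum of copies of $A(-t)$, and $F_{2t+1}$ is a
finite direct sum of copies of $V_r(-t-1)$. Splicing them, we get for each
$t\geq0$ an exact sequence
\[
0\longrightarrow N\longrightarrow F_{2t}\longrightarrow\cdots\longrightarrow
F_0\longrightarrow k\longrightarrow0,\qquad N=M_{2t+1}^{(n)}.
\]

Let $P$ be the symmetric algebra on $B_1$, and put $c'=\max\{\reg B,1\}$. The proof
of \eqref{bound} applies equally to $P\to B$ and gives
$\reg_PM_{2t+1}\leq tn+c'$. Suppose that $\h^p_\m(N)_j\neq0$. Then
$0\leq p\leq\dim B$, and $nj\leq tn+c'$ by \ref{reg} and \ref{veronese}. Hence
\[
p+j\leq t+c'+\dim B.
\]
For $t\geq c'+\dim B$ the right side is less than $2t+1$, and Lemma \ref{split}
applies with $l=2t+1$.
\end{proof}

\begin{theorem}\label{gor}
Let $B$ be a standard graded Gorenstein algebra with $\omega_B\cong B(a)$, and let
$R=(B^{(n)})_\m$. Assume that $B$ is Koszul or that $n\geq2\reg B-1$. If $n$
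divides $a$, then $R$ is Gorenstein. Otherwise $k\in\thick(R\oplus\omega_R)$, and
so $R$ is quasi-dominant.
\end{theorem}
\begin{proof}
Let $r$ be the remainder of $a$ modulo $n$, with $0\leq r<n$. By \ref{veronese},
the ring $A=B^{(n)}$ is Cohen--Macaulay and $\omega_A$ is a twist of $V_r$. If
$r=0$, then $R$ is Gorenstein.

Suppose that $r\neq0$. If $B$ is Koszul, take $Q=B$, so that $\reg_QB=0$. If
$n\geq2\reg B-1$, take for $Q$ the symmetric algebra on $B_1$, and note that
$\max\{r,n-r\}\geq\lceil n/2\rceil\geq\reg B$. In both cases
Theorem \ref{generation} gives $k\in\thick(A\oplus\omega_A)$. It remains to
localize at $\m$ and use \ref{qd}.
\end{proof}

The next statement answers the question from the introduction.

\begin{corollary}\label{poly}
Let $R=(k[x_1,\dots,x_d]^{(n)})_\m$ with $n,d\geq1$.
\begin{enumerate}[\rm(1)]
\item If $n$ divides $d$, then $R$ is Gorenstein. Otherwise $R$ is quasi-dominant,
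and every Gorenstein projective $R$-module is projective.
\item For every $0<r<n$, one has $\thick(R\oplus(V_r)_\m)=\Db(R)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The polynomial ring is Koszul and Gorenstein with $a=-d$, and $R$ has an isolated
singularity. Combine \ref{GP} with Theorem \ref{gor} for (1), and with
Theorem \ref{generation} for (2).
\end{proof}

\begin{remark}\label{hyp}
Theorem \ref{gor} fails if both alternatives in its hypothesis are omitted. Let
$d\geq2$, let $n$ be an integer not dividing $d$, and put
$B=k[x_1,\dots,x_d]/(f)$ for a nonzero form $f$ of degree $2n$. Then $R$ is the
quotient of a non-Gorenstein local domain by a nonzero element in the square of its
maximal ideal. So $R$ is not Gorenstein, and by \cite[Section 4]{Takahashi:2008} it
has a finitely generated Gorenstein projective module $G$ that is not free.

The complexes $Y$ for which $G\otimes^{\mathrm L}_RY$ has bounded homology form a
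thick subcategory. It contains $R$ and $\omega_R$, but not $k$. Thus $R$ is not
quasi-dominant.
\end{remark}

\section{The role of the canonical sheaf}

We now prove Theorem \ref{T2}.

\begin{chunk}\label{setup}
Let $B$ be a standard graded Cohen--Macaulay algebra such that $X=\Proj B$ is
Gorenstein of dimension $e\geq1$. Write $\cO=\cO_X$, and let $\omega=\omega_X$,
which is an invertible sheaf. For a given $n$, put $A=B^{(n)}$ and $R=A_\m$. For a
coherent sheaf $\cF$, put
\[
\Gamma(\cF)=\bigoplus_{j\in\Z}\h^0(\cF(nj)).
\]
Then $\Gamma(\cO)=A$ and $\Gamma(\omega)=\omega_A$. In particular $\h^0(\cO)=k$.

We say that $\cF$ is \emph{$c$-acyclic} if $\h^i(\cF(j))=0$ for all $i>0$ and all
$j\geq-c$. Let $\pi_1,\pi_2\colon X\times X\to X$ be the projections, and let $\cI$
be the ideal sheaf of the diagonal $\Delta$. For coherent sheaves $\cK$ on
$X\times X$ and $\cG$ on $X$, set
\[
\Phi_\cK(\cG)=\pi_{1*}(\cK\otimes\pi_2^*\cG).
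\]
\end{chunk}

The point of the next lemma is that its constant depends neither on $\cG$ nor on
$n$.

\begin{lemma}\label{uniform}
Given finitely many coherent sheaves on $X\times X$, there is an integer $c\geq0$
with the following property. If $\cK$ is one of these sheaves, $\cG$ is locally
free and $c$-acyclic, and $n\geq2c$, then
\begin{enumerate}[\rm(1)]
\item $\mathrm R^i\pi_{1*}(\cK\otimes\pi_2^*\cG)=0$ for all $i>0$;
\item $\Phi_\cK(\cG)(n)$ is $c$-acyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $\cK$, choose an exact sequence $\cL_{2e}\to\cdots\to\cL_0\to\cK\to0$ in
which $\cL_s$ is a finite direct sum of copies of $\cO(-a_s)\boxtimes\cO(-a_s)$
with $a_s\geq0$. Choose $c_0\geq0$ such that $\cO(j)$ has no higher cohomology for
$j\geq c_0$. Take $c\geq c_0+a_s$ for all the integers $a_s$ that occur.

Let $j\geq c$. By the K\"unneth formula, no $\cL_s\otimes(\cO(j)\boxtimes\cG)$ has
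higher cohomology. Since $\cG$ is locally free and $\dim(X\times X)=2e$, dimension
shifting gives
\[
\h^i(X\times X,\ \cK\otimes(\cO(j)\boxtimes\cG))=0\qquad\text{for }i>0.
\]
For $j\gg0$ this group equals
$\h^0(X,\mathrm R^i\pi_{1*}(\cK\otimes\pi_2^*\cG)(j))$, which proves (1). By (1),
the group equals $\h^i(X,\Phi_\cK(\cG)(j))$ for every $j\geq c$. This proves (2),
because $n-c\geq c$.
\end{proof}

Suppose that $\cI$ is one of the sheaves in Lemma \ref{uniform}. For a locally free
$c$-acyclic sheaf $\cG$, write $\cG'=\Phi_\cI(\cG)$. Part (1) of the lemma gives an
exact sequence
\begin{equation}\label{first}
0\longrightarrow\cG'\longrightarrow\h^0(\cG)\otimes_k\cO\longrightarrow\cG
\longrightarrow0.
\end{equation}
In particular $\cG'$ is locally free.

\begin{theorem}\label{positive}
In the setting of \ref{setup}, assume that $\omega$ or $\omega^{-1}$ is very ample.
Then $k\in\thick(R\oplus\omega_R)$ for all $n\gg0$. Hence $R$ is quasi-dominant.
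\end{theorem}
\begin{proof}
Let $\cN$ be the very ample one of $\omega$ and $\omega^{-1}$. Put $\cU=\omega$ if
$\cN=\omega$, and put $\cU=\cO$ if $\cN=\omega^{-1}$. In both cases, $\cU$ and
$\cU\otimes\cN^{-1}$ are $\cO$ and $\omega$ in some order.

Let $\cM$ be the kernel of $\h^0(\cN)\otimes_k\cO\to\cN$. The composite
\[
\pi_2^*\cM\longrightarrow\h^0(\cN)\otimes_k\cO_{X\times X}\longrightarrow\pi_1^*\cN
\]
defines a map $\cN^{-1}\boxtimes\cM\to\cO_{X\times X}$. It is the restriction to
$X\times X$ of the first map in Beilinson's resolution of the diagonal for the
projective space in which $\cN$ embeds $X$. So its image is $\cI$. Let $\cK$ be its
kernel.

Apply Lemma \ref{uniform} to the sheaves $\cI$, $\cK$, $\pi_1^*\cU\otimes\cI$,
$\pi_1^*\cU\otimes\cK$, and $\pi_2^*\cM$ to obtain $c$. Take $n\geq2c$ so large
that $\cO(n)$ and $\cU^{-1}(n)$ are $c$-acyclic and $\h^0(\omega(j))=0$ for
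$j\leq-n$.

Let $\cG$ be locally free and $c$-acyclic, and put $\cG''=\Phi_\cK(\cG)$. Besides
\eqref{first}, the lemma gives an exact sequence
\begin{equation}\label{second}
0\longrightarrow\cG''\longrightarrow\h^0(\cM\otimes\cG)\otimes_k\cN^{-1}
\longrightarrow\cG'\longrightarrow0.
\end{equation}
So $\cG''$ is locally free. The lemma also shows that $\cG''(n)$,
$\cU\otimes\cG'(n)$, and $\cU\otimes\cG''(n)$ are $c$-acyclic, and that
$\h^1(\cM\otimes\cG)=0$. Tensoring \eqref{first} and \eqref{second} with $\cU$, we
get a complex
\begin{multline}\label{four}
0\to\Gamma(\cU\otimes\cG'')\to
\h^0(\cM\otimes\cG)\otimes_k\Gamma(\cU\otimes\cN^{-1})\\
\to\h^0(\cG)\otimes_k\Gamma(\cU)\to\Gamma(\cU\otimes\cG)_{\geq0}\to0.
\end{multline}
We claim that it is exact and that its first term lives in positive degrees.

In negative degrees all its terms vanish. In degree $j\geq1$ it is exact, because
$\cU\otimes\cG'(nj)$ and $\cU\otimes\cG''(nj)$ have no first cohomology. In degree
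zero there are two cases.

Suppose that $\cU=\cO$. We have $\h^0(\cN^{-1})=0$. Indeed, $\cN$ is globally
generated, so a nonzero section of $\cN^{-1}$ would have a nonzero product in
$\h^0(\cO)=k$ with some section of $\cN$, and $\cN$ would be trivial. Thus in degree
zero the first two terms of \eqref{four} vanish, and the last map is the identity
of $\h^0(\cG)$.

Suppose that $\cU=\cN$. In degree zero the last three terms of \eqref{four} form
the sequence
\[
0\longrightarrow\h^0(\cM\otimes\cG)\longrightarrow\h^0(\cG)\otimes_k\h^0(\cN)
\longrightarrow\h^0(\cN\otimes\cG)\longrightarrow0,
\]
which is exact since $\h^1(\cM\otimes\cG)=0$. The first term of \eqref{four} is the
kernel of the map that follows it, so it vanishes in degree zero. This proves the
claim.

Now set
\[
\cG_0=\cU^{-1}(n),\qquad \cG_{t+1}=\cG_t''(n),\qquad
N_t=\Gamma(\cU\otimes\cG_t)_{\geq0}.
\]
By induction, $\cG_t$ and $\cU\otimes\cG_t$ are locally free and $c$-acyclic. We
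have $N_0(-1)=\m$, and the claim gives $\Gamma(\cU\otimes\cG_t'')=N_{t+1}(-1)$.
Splicing twists of the sequences \eqref{four} yields exact sequences
\[
0\longrightarrow N_t(-t-1)\longrightarrow F_{2t}\longrightarrow\cdots
\longrightarrow F_0=A\longrightarrow k\longrightarrow0,
\]
in which each $F_i$ is a finite direct sum of twists of $A$ or of $\omega_A$.

Since $\cU\otimes\cG_t$ is $c$-acyclic, the local cohomology of $N_t$ vanishes in
nonnegative degrees. Hence $\h^p_\m(N_t(-t-1))_j\neq0$ implies $p+j\leq e+1+t$. For
$t\geq e+1$ this is less than $2t+1$. Lemma \ref{split} gives
$k\in\thick(A\oplus\omega_A)$, and we localize at $\m$.
\end{proof}

For the opposite direction we need a way to show that a thick subcategory does not
contain $k$.

\begin{proposition}\label{obstruction}
Let $A$ be a Koszul algebra, and let $M$ be a nonzero graded module with a linear
resolution. Assume that
\begin{enumerate}[\rm(a)]
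\item $\Hom_A(M,M)_0=k$, and $\Ext^t_A(M,M)_{-t}=0$ for all $t\geq1$;
\item $\Ext^t_A(M,A)_u=0$ whenever $t+u\leq1$.
\end{enumerate}
Then $k\notin\thick(A_\m\oplus M_\m)$ in $\Db(A_\m)$.
\end{proposition}
\begin{proof}
Let $E$, $F$, and $Z$ be as in \ref{koszul}. By (b) and \eqref{kd},
\begin{equation}\label{depth}
\Hom_E(T,Z(j))=0=\Ext^1_E(T,Z(j))
\end{equation}
for all $j$ and all finite-dimensional graded $E$-modules $T$. In particular, $Z$
is infinite-dimensional.

A homomorphism $\varphi\colon Z\to Z(j)$ commutes with the $\xi_s$. So, up to
signs, its transpose defines a chain map $F\to\Sigma^jF(-j)$ whose matrices have
entries in $k$. A null-homotopic map between minimal complexes vanishes modulo $\m$.
Hence $\varphi$ is determined by the class of this chain map in
$\Ext^j_A(M,M)_{-j}$. By (a), we get
\begin{equation}\label{brick}
\Hom_E(Z,Z)=k\qquad\text{and}\qquad\Hom_E(Z,Z(j))=0\quad\text{for }j\neq0.
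\end{equation}

Consider the abelian category of graded left $E$-modules that are bounded below and
finite-dimensional in each degree. Let $\mathsf Q$ be its quotient by the Serre
subcategory of finite-dimensional modules. For each such module $Y$, it follows
from \eqref{depth} that
\begin{equation}\label{sat}
\Hom_{\mathsf Q}(Y,Z(j))=\varinjlim_m\Hom_E(Y^{\geq m},Z(j))=\Hom_E(Y,Z(j)).
\end{equation}
Let $\mathsf W\subseteq\mathsf Q$ consist of the objects that have a finite
filtration with factors among the $Z(j)$. By \eqref{brick}, \eqref{sat}, and
\ref{ringel}, it is closed under kernels, cokernels, and extensions. It is also
closed under twists.

The functor $\Ext_{A_\m}(-,k)$ sends exact triangles in $\Db(A_\m)$ to long exact
sequences in $\mathsf Q$. Therefore the complexes that it sends into $\mathsf W$
form a thick subcategory. This subcategory contains $A_\m$, whose image is zero in
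$\mathsf Q$, and $M_\m$, whose image is $Z$. The image of $k$ is $E$, so it remains
to show that $E\notin\mathsf W$.

By \eqref{brick}, an object of $\mathsf W$ has nonzero maps to only finitely many of
the $Z(j)$. On the other hand, \eqref{sat} gives $\Hom_{\mathsf Q}(E,Z(j))=Z^j$,
which is nonzero for infinitely many $j$.
\end{proof}

\begin{theorem}\label{negative}
In the setting of \ref{setup}, assume that $e\geq2$ and
$\h^0(\omega)=0=\h^0(\omega^{-1})$. Then $k\notin\thick(R\oplus\omega_R)$ for all
$n\gg0$. Hence $R$ is not quasi-dominant, and it has a Gorenstein projective module
that is not projective.
\end{theorem}
\begin{proof}
Apply Lemma \ref{uniform} to $\cI$ and $\pi_1^*\omega\otimes\cI$ to obtain $c$. Take
$n\geq2c$ so large that $\cO(n)$, $\omega(n)$, and $\omega^2(n)$ are $c$-acyclic,
and that $\omega(j)$ and $\omega^{-1}(j)$ have no nonzero sections for $j\leq-n$.
Then $\omega_A$ lives in positive degrees. We verify the hypotheses of
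Proposition \ref{obstruction} for $M=\omega_A(1)$.

Let $\cG$ be locally free and $c$-acyclic. Since $\cG'(n)$ is $c$-acyclic,
\eqref{first} gives an exact sequence
\[
0\longrightarrow\Gamma(\cG'(n))_{\geq0}(-1)\longrightarrow\h^0(\cG)\otimes_kA
\longrightarrow\Gamma(\cG)_{\geq0}\longrightarrow0.
\]
Put $\cG_0=\cG$ and $\cG_{t+1}=\cG_t'(n)$. Iterating, we get a linear resolution $F$
of $\Gamma(\cG)_{\geq0}$ with $F_t=\h^0(\cG_t)\otimes_kA(-t)$. The choice
$\cG=\cO(n)$ resolves $\m(1)$, so $A$ is Koszul. From now on take $\cG=\omega(n)$, so
that $F$ resolves $M$. Condition (a) holds because
$\RHom_A(\omega_A,\omega_A)\cong A$.

To check (b), we first compute $T_t=\Tor^A_t(M,\omega_A)$. Each sheaf
$\omega\otimes\cG_{t+1}$ is $c$-acyclic. So for $i\geq1$ there are exact sequences
\[
0\to\h^0(\omega\otimes\cG_{t+1}(n(i-1)))\to\h^0(\cG_t)\otimes_k(\omega_A)_i
\to\h^0(\omega\otimes\cG_t(ni))\to0.
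\]
Fix $j\geq1$, and splice these sequences for $0\leq t<j$ with $i=j-t$. The result is
an exact sequence
\[
0\to\h^0(\omega\otimes\cG_j)\to(F_{j-1}\otimes_A\omega_A)_j\to\cdots\to
(F_0\otimes_A\omega_A)_j\to\h^0(\omega^2(n(j+1)))\to0.
\]
Moreover, $(F_t\otimes_A\omega_A)_j=0$ whenever $t\geq j$. It follows that $T_t$ is
concentrated in degree $t+1$ for $t\geq1$. It also follows that $T_0$ lives in
positive degrees, and that the natural map $T_0\to\Gamma(\omega^2(n))$ is surjective
in degree $1$ and bijective in degrees at least $2$.

Thus $\h^0_\m(T_0)$ is concentrated in degree $1$, and $\h^1_\m(T_0)$ lives in
degrees at most $0$. For $p\geq2$ we have
\[
\h^p_\m(T_0)_j=\h^{p-1}(\omega^2(n(j+1))),
\]
which vanishes for $j\geq0$. When $p=e+1$, this group is dual to
$\h^0(\omega^{-1}(-n(j+1)))$, so it vanishes for $j=-1$ as well. Since $e\geq2$, in
all cases
\[
\h^p_\m(T_t)_j\neq0\quad\Longrightarrow\quad p-t+j\leq e-1.
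\]

Put $C=M\otimes^{\mathrm L}_A\omega_A$. The spectral sequence
$\h^p_\m(T_t)\Rightarrow\h^{p-t}_\m(C)$ shows that $\h^i_\m(C)_j=0$ whenever
$i+j\geq e$. By adjunction and graded local duality,
\[
\Ext^t_A(M,A)_u\cong\Ext^t_A(C,\omega_A)_u\cong
\Hom_k\bigl(\h^{e+1-t}_\m(C)_{-u},\,k\bigr).
\]
The right side vanishes for $t+u\leq1$, which is (b).

Proposition \ref{obstruction} now gives $k\notin\thick(R\oplus\omega_R)$. The ring
$R$ is not Gorenstein, since (b) implies $\Hom_A(M,A)_0=0$, whereas $M$ is generated
in degree zero. The remaining assertions follow from \ref{qd} and \ref{GP}.
\end{proof}

\begin{example}
Let $k$ be algebraically closed. Theorem \ref{positive} applies to the homogeneous
coordinate ring of a projectively normal non-hyperelliptic curve of genus at least
three, and to any Segre product of polynomial rings in at least two variables each.
By \ref{GP}, for $n\gg0$ every Gorenstein projective module over the corresponding
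ring $R$ is projective.

On the other hand, let $X$ be the blow-up of $\mathbb P^2$ in ten general points, or
an Enriques surface in characteristic different from two. Since $\h^1(\cO)=0$, a high
power of an ample line bundle gives a Cohen--Macaulay homogeneous coordinate ring.
Neither $\omega$ nor $\omega^{-1}$ has a nonzero section. By Theorem \ref{negative},
no sufficiently high Veronese subring of this ring is quasi-dominant.
\end{example}

\begin{remark}
Theorem \ref{T2} is not a complete classification. For instance, it does not cover
the case where $\omega$ or $\omega^{-1}$ has a nonzero section but neither is very
ample, as happens for hyperelliptic curves. We do not know the answer for these
curves.
\end{remark}

\end{document}
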